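\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\mm}{\mathfrak{m}}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\indc}{\operatorname{ind}_{\mathrm{Coh}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
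\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\id}{\mathrm{id}}

\def \ge {\geqslant}
\def \le {\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title[Vector bundles and Brauer classes on threefolds]{Vector bundles and Brauer classes on compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the index of a Brauer class on a compact complex threefold equals its coherent index, and that every torsion-free coherent sheaf on such a threefold embeds into a holomorphic vector bundle.
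\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth projective variety every coherent sheaf has a finite resolution by vector bundles. Thus many invariants can be computed equally well from bundles or from sheaves, and the latter are much easier to construct. A non-algebraic compact complex manifold may have no divisors and very few line bundles, and the usual way to produce resolutions is not available there. In dimension~$2$ they exist nevertheless.

\begin{theorem}[{\cite{Schuster}}]
\label{theorem:Schuster}
Every coherent sheaf on a smooth compact complex surface has a finite resolution by holomorphic vector bundles.
\end{theorem}

C.\,Voisin discovered that this fails from dimension $3$ on, even for K\"ahler manifolds.

\begin{theorem}[{\cite[Appendix]{Voisin}}]
\label{theorem:Voisin}
On a very general complex torus of dimension at least $3$ the ideal sheaf of a point has no resolution by holomorphic vector bundles.
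\end{theorem}

One place where the difference between bundles and sheaves matters is the theory of Brauer groups. For a complex manifold $X$, denote by $\Br(X)\subset H^2(X,\OOO_X^*)$ the group of classes of Azumaya algebras, or equivalently of holomorphic projective bundles; see \cite{HuybrechtsSchroer} and \cite{Schroer}. A class $\alpha$ lies in $\Br(X)$ if and only if there is an $\alpha$-twisted vector bundle of positive rank.

\begin{definition}[{see \cite[\S2]{Hotchkiss}}]
Let $\alpha\in\Br(X)$. The \emph{index} $\ind(\alpha)$ is the greatest common divisor of the degrees of all Azumaya algebras of class $\alpha$. The \emph{coherent index} $\indc(\alpha)$ is the greatest common divisor of the ranks of all $\alpha$-twisted coherent sheaves.
\end{definition}

The coherent index divides the index. The two numbers agree on projective manifolds, where one can use resolutions, and on surfaces, where reflexive sheaves are locally free. J.\,Hotchkiss computed both of them for general tori, using the theorem of Bando and Siu on Hermite--Einstein metrics. In particular, he obtained the following.

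\begin{theorem}[{\cite{Hotchkiss}}]
\label{theorem:Hotchkiss}
Let $X$ be a complex torus without non-zero Hodge classes of degrees $2$ and $4$. Then $\ind(\alpha)=\indc(\alpha)$ for every $\alpha\in\Br(X)$.
\end{theorem}

In \cite[\S2]{Hotchkiss} he raised the question whether the two indices coincide on other complex manifolds. We answer it for all compact manifolds of dimension $3$, which is the first dimension where the question is non-trivial. No K\"ahler assumption is needed.

\begin{theorem}
\label{theorem:index}
Let $X$ be a compact complex threefold. Then $\ind(\alpha)=\indc(\alpha)$ for every $\alpha\in\Br(X)$.
\end{theorem}

It follows that the index of a Brauer class on a compact threefold does not change under modifications, see Corollary~\ref{corollary:generically-finite}. Our second result shows that, in spite of Theorem~\ref{theorem:Voisin}, a part of Theorem~\ref{theorem:Schuster} holds on every compact threefold.

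\begin{theorem}
\label{theorem:embedding}
Let $X$ be a compact complex threefold.
\begin{enumerate}
\item Every torsion-free coherent sheaf on $X$ is a subsheaf of a holomorphic vector bundle.
\item For every reflexive sheaf $\FFF$ on $X$ there are a holomorphic vector bundle $\EEE$ and a homomorphism $\EEE\to\FFF$ which is surjective outside the finite set of points where $\FFF$ is not locally free.
\end{enumerate}
The same holds for sheaves and bundles twisted by any class $\alpha\in\Br(X)$.
\end{theorem}

Both theorems are deduced from Proposition~\ref{proposition:monad}, which represents a reflexive sheaf as the middle cohomology of a three-term complex of vector bundles. Improving a sheaf by means of extensions is a classical idea: it underlies the Serre construction (see~\cite[\S4]{Hartshorne}) and the monads of G.\,Horrocks (see~\cite{Horrocks} and~\cite{BarthHulek}). A singularity of a reflexive sheaf can be reduced by an extension in which this sheaf is the subsheaf, or by one in which it is the quotient. Each of the two has a global obstruction, and without an ample line bundle we cannot force either obstruction to vanish. However, on a threefold Serre duality shows that at least one of the two extensions always exists.

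\begin{remark}
Our results are limited to dimension $3$, where Serre duality pairs the obstruction group $\Ext^2$ with a group of extensions. We do not know whether Theorems~\ref{theorem:index} and~\ref{theorem:embedding}(1) hold for compact manifolds of higher dimension. Also, the proofs start from one twisted vector bundle. Thus they do not decide Grothendieck's question whether every torsion class in $H^2(X,\OOO_X^*)$ lies in $\Br(X)$.
\end{remark}

\smallskip
Section~\ref{section:prelim} collects the facts about twisted and reflexive sheaves that we use. In Section~\ref{section:extensions} we describe the two extensions and the duality between them. In Section~\ref{section:monads} we construct the three-term complex. Theorem~\ref{theorem:index} is proved in Section~\ref{section:index}, and Theorem~\ref{theorem:embedding} in Section~\ref{section:embeddings}.

Our notation is as follows. Complex manifolds are connected, and a \emph{threefold} is a complex manifold of dimension $3$. From now on $X$ is a compact threefold, and $\KKK_X$ is its canonical line bundle. We identify holomorphic vector bundles with locally free coherent sheaves. For a point $x\in X$ we write $\mm_x$ for the maximal ideal of $\OOO_{X,x}$, and $\CC_x$ for the skyscraper sheaf of length $1$ at $x$. For a coherent sheaf $\FFF$ we write $\FFF^\vee$ for its dual, and $\Sing\FFF$ for the set of points where it is not locally free.

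\section{Preliminaries}
\label{section:prelim}

This section contains standard material. We refer to \cite[Chapters~1 and~2]{Caldararu} for the formalism of twisted sheaves.

Fix a class $\alpha\in H^2(X,\OOO_X^*)$ and a \v{C}ech cocycle representing it. By an \emph{$\alpha$-sheaf} we mean a coherent sheaf twisted by this cocycle, and by an \emph{$\alpha$-bundle} a locally free $\alpha$-sheaf. Locally these are ordinary coherent sheaves, so all local notions, such as rank, depth and reflexivity, apply to them. The sheaf $\CC_x$ can be regarded as an $\alpha$-sheaf for every $\alpha$. The dual of an $\alpha$-sheaf is an $\alpha^{-1}$-sheaf. If $\AAA$ and $\BBB$ are $\alpha$-sheaves, then $\sExt^i(\AAA,\BBB)$ are ordinary coherent sheaves. The vector spaces $\Ext^i(\AAA,\BBB)$ are the hypercohomology groups of the complex $R\sHom(\AAA,\BBB)$, and $\Ext^1(\AAA,\BBB)$ classifies extensions of $\alpha$-sheaves.

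\begin{lemma}[{see \cite[Theorem~1.3.5]{Caldararu}, \cite[\S2]{Hotchkiss}}]
\label{lemma:Azumaya}
The Azumaya algebras of class $\alpha$ are exactly the algebras $\sHom(\TTT,\TTT)$, where $\TTT$ is an $\alpha$-bundle of positive rank. In particular, if $\alpha\in\Br(X)$, then $\ind(\alpha)$ is the greatest common divisor of the ranks of all $\alpha$-bundles.
\end{lemma}

We need Serre duality in the following form.

\begin{theorem}
\label{theorem:duality}
For $\alpha$-sheaves $\AAA$ and $\BBB$ on $X$ the spaces $\Ext^i(\AAA,\BBB)$ are finite-dimensional, and there are isomorphisms
$$
\Ext^i(\AAA,\BBB)^*\cong\Ext^{3-i}(\BBB,\AAA\otimes\KKK_X)
$$
functorial in $\AAA$ and $\BBB$.
\end{theorem}

\begin{proof}
Let $\GGG^\bullet$ be a complex of $\OOO_X$-modules with bounded coherent cohomology. The duality theorem \cite{RamisRuget} says that the finite-dimensional spaces
$$
\mathbb{H}^i(X,\GGG^\bullet)\quad\text{and}\quad
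\mathbb{H}^{3-i}\bigl(X,R\sHom(\GGG^\bullet,\KKK_X)\bigr)
$$
are dual to each other, functorially in $\GGG^\bullet$. Take $\GGG^\bullet=R\sHom(\AAA,\BBB)$. Since $X$ is smooth, $\AAA$ and $\BBB$ locally have finite free resolutions. Hence composition followed by the trace gives a functorial isomorphism
$$
R\sHom(\BBB,\AAA\otimes\KKK_X)\cong R\sHom(\GGG^\bullet,\KKK_X),
$$
and the assertion follows.
\end{proof}

For an $\alpha$-sheaf $\WWW$ put
$$
\Delta(\WWW)=\sExt^1(\WWW,\OOO_X).
$$
This is an $\alpha^{-1}$-sheaf, and it depends contravariantly on $\WWW$.

\begin{lemma}[{cf.\ \cite[\S1]{Hartshorne}}]
\label{lemma:reflexive}
Let $\WWW$ be an $\alpha$-sheaf on $X$.
\begin{enumerate}
\item The sheaf $\WWW$ is reflexive if and only if $\Sing\WWW$ is finite and
$$
\Hom(\CC_x,\WWW)=\Ext^1(\CC_x,\WWW)=0
$$
for every $x\in X$.
\item Suppose that $\WWW$ is reflexive. Then $\sExt^i(\WWW,\OOO_X)=0$ for $i\ge 2$, the support of $\Delta(\WWW)$ is $\Sing\WWW$, and for every $\alpha$-sheaf $\GGG$ the natural map
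$$
\Delta(\WWW)\otimes\GGG\longrightarrow\sExt^1(\WWW,\GGG)
$$
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing in (1) means that $\WWW$ has depth at least $2$ at $x$. A reflexive sheaf is locally the kernel of a homomorphism of free sheaves. So it has depth at least $2$ everywhere and is locally free outside an analytic subset of codimension at least $3$. Conversely, if the conditions in (1) hold, then the kernel and the cokernel of $\WWW\to\WWW^{\vee\vee}$ have finite length. The kernel is zero because $\Hom(\CC_x,\WWW)=0$. The cokernel is zero because $\Hom(\CC_x,\WWW^{\vee\vee}/\WWW)$ embeds into $\Ext^1(\CC_x,\WWW)=0$.

By the Auslander--Buchsbaum formula, the stalk of a reflexive sheaf has a minimal free resolution
$$
0\longrightarrow\OOO_{X,x}^{\oplus p}\longrightarrow\OOO_{X,x}^{\oplus q}\longrightarrow\WWW_x\longrightarrow 0.
$$
All assertions of (2) are read off from this resolution.
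\end{proof}

Thus for a reflexive $\alpha$-sheaf $\WWW$ the sheaf $\Delta(\WWW)$ has finite length. We denote this length by $\delta(\WWW)$. It vanishes if and only if $\WWW$ is locally free.

\section{Two extensions}
\label{section:extensions}

Here we describe two ways to decrease the number $\delta(\WWW)$, and show that one of them is always available. Throughout the section $\WWW$ is a reflexive $\alpha$-sheaf, and $\TTT$ is an $\alpha$-bundle of positive rank.

Let $\GGG$ be an $\alpha$-bundle, and let $\eta\in\Ext^1(\WWW,\GGG)$ be the class of an extension
\begin{equation}
\label{eq:first}
0\longrightarrow\GGG\longrightarrow\WWW'\longrightarrow\WWW\longrightarrow 0.
\end{equation}
Applying $\sHom(-,\OOO_X)$, we obtain a connecting homomorphism
$$
\partial_\eta\colon\GGG^\vee\longrightarrow\Delta(\WWW).
$$
It sends a local homomorphism $\psi\colon\GGG\to\OOO_X$ to the germ of the class $\psi_*\eta$. In particular, $\partial_\eta$ is linear in $\eta$, and for a homomorphism $i\colon\WWW_0\to\WWW$ one has
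\begin{equation}
\label{eq:functorial}
\partial_{i^*\eta}=\Delta(i)\circ\partial_\eta.
\end{equation}

\begin{lemma}
\label{lemma:first}
The sheaf $\WWW'$ in~\eqref{eq:first} is reflexive, and $\Delta(\WWW')\cong\Coker\partial_\eta$. In particular, if $\partial_\eta$ is surjective, then $\WWW'$ is an $\alpha$-bundle.
\end{lemma}

\begin{proof}
The conditions of Lemma~\ref{lemma:reflexive}(1) are preserved under extensions. Since $\Delta(\GGG)=0$, the sequence
$$
\GGG^\vee\stackrel{\partial_\eta}\longrightarrow\Delta(\WWW)\longrightarrow\Delta(\WWW')\longrightarrow 0
$$
is exact. The last assertion follows from Lemma~\ref{lemma:reflexive}(2).
\end{proof}

Now choose a point $x\in X$ and a surjection $\varphi\colon\TTT\to\CC_x$. It induces a linear map
\begin{equation}
\label{eq:obstruction}
\varphi^*\colon\Ext^2(\CC_x,\WWW)\longrightarrow\Ext^2(\TTT,\WWW).
\end{equation}
The next two lemmas treat the cases when this map has a kernel and when it does not.

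\begin{lemma}
\label{lemma:second}
Suppose that the map~\eqref{eq:obstruction} is not injective. Then there is an exact sequence
$$
0\longrightarrow\WWW\longrightarrow\WWW'\longrightarrow\TTT\stackrel{\varphi}\longrightarrow\CC_x\longrightarrow 0,
$$
where $\WWW'$ is a reflexive $\alpha$-sheaf with $\Sing\WWW'\subset\Sing\WWW$ and $\delta(\WWW')=\delta(\WWW)-1$. Moreover, $x\in\Sing\WWW$.
\end{lemma}

\begin{proof}
Put $\TTT'=\Ker\varphi$, and let $\tau\in\Ext^1(\CC_x,\TTT')$ be the class of the extension
\begin{equation}
\label{eq:tau}
0\longrightarrow\TTT'\longrightarrow\TTT\longrightarrow\CC_x\longrightarrow 0.
\end{equation}
Since $\Ext^1(\CC_x,\TTT)=0$, the class $\tau$ spans $\Ext^1(\CC_x,\TTT')$. In the exact sequence
$$
\Ext^1(\TTT',\WWW)\longrightarrow\Ext^2(\CC_x,\WWW)\stackrel{\varphi^*}\longrightarrow\Ext^2(\TTT,\WWW)
$$
the first map is, up to sign, the Yoneda product with $\tau$. So by assumption there is a class $e\in\Ext^1(\TTT',\WWW)$ with $e\circ\tau\neq 0$. Let
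\begin{equation}
\label{eq:second}
0\longrightarrow\WWW\longrightarrow\WWW'\longrightarrow\TTT'\longrightarrow 0
\end{equation}
be the corresponding extension.

Let us check that $\WWW'$ is reflexive. Away from $x$ the sequence~\eqref{eq:second} splits locally, so only the point $x$ has to be considered. Both $\WWW$ and $\TTT'$ are torsion-free, whence $\Hom(\CC_x,\WWW')=0$. Furthermore, we have an exact sequence
$$
0=\Ext^1(\CC_x,\WWW)\to\Ext^1(\CC_x,\WWW')\to\Ext^1(\CC_x,\TTT')\to\Ext^2(\CC_x,\WWW).
$$
Its last map sends the generator $\tau$ to $\pm e\circ\tau\neq 0$, and hence is injective. Therefore $\Ext^1(\CC_x,\WWW')=0$, and $\WWW'$ is reflexive by Lemma~\ref{lemma:reflexive}(1).

From~\eqref{eq:tau} we get
$$
\Delta(\TTT')\cong\sExt^2(\CC_x,\OOO_X)=0,\qquad
\sExt^2(\TTT',\OOO_X)\cong\sExt^3(\CC_x,\OOO_X)\cong\CC_x.
$$
Also $\sExt^2(\WWW',\OOO_X)=0$, because $\WWW'$ is reflexive. Hence~\eqref{eq:second} gives an exact sequence
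$$
0\longrightarrow\Delta(\WWW')\longrightarrow\Delta(\WWW)\longrightarrow\CC_x\longrightarrow 0,
$$
which implies the remaining assertions.
\end{proof}

\begin{lemma}
\label{lemma:dual}
Suppose that the map~\eqref{eq:obstruction} is injective. Then the images of the homomorphisms $\partial_\eta$, where $\eta$ runs through $\Ext^1(\WWW,\TTT\otimes\KKK_X)$, generate the stalk $\Delta(\WWW)_x$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:duality} the transpose of~\eqref{eq:obstruction} is the map
\begin{equation}
\label{eq:transpose}
(\varphi\otimes\id)_*\colon\Ext^1(\WWW,\TTT\otimes\KKK_X)\longrightarrow\Ext^1(\WWW,\CC_x\otimes\KKK_X).
\end{equation}
Thus the latter map is surjective. Trivialize $\KKK_X$ and the twisting near $x$. The sheaves $\sExt^i(\WWW,\CC_x)$ are supported at $x$, so Lemma~\ref{lemma:reflexive}(2) identifies the target of~\eqref{eq:transpose} with $\Delta(\WWW)_x/\mm_x\Delta(\WWW)_x$. Lift $\varphi\otimes\id$ to a homomorphism $\psi\colon\TTT\otimes\KKK_X\to\OOO_X$ defined near $x$. Then~\eqref{eq:transpose} sends $\eta$ to the residue class of $\partial_\eta(\psi)$. By Nakayama's lemma the elements $\partial_\eta(\psi)$ generate $\Delta(\WWW)_x$.
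\end{proof}

\begin{definition}
We say that a reflexive $\alpha$-sheaf $\WWW$ is \emph{$\TTT$-maximal} if the map~\eqref{eq:obstruction} is injective for every point $x\in X$ and every surjection $\varphi\colon\TTT\to\CC_x$.
\end{definition}

\begin{corollary}
\label{corollary:maximal}
Let $\WWW$ be $\TTT$-maximal. Then for some $n\le\delta(\WWW)$ there are classes $\eta_1,\ldots,\eta_n\in\Ext^1(\WWW,\TTT\otimes\KKK_X)$ such that
\begin{equation}
\label{eq:generate}
\Image\partial_{\eta_1}+\ldots+\Image\partial_{\eta_n}=\Delta(\WWW).
\end{equation}
For any classes satisfying~\eqref{eq:generate}, the middle term of the extension
\begin{equation}
\label{eq:E}
0\longrightarrow(\TTT\otimes\KKK_X)^{\oplus n}\longrightarrow\EEE\longrightarrow\WWW\longrightarrow 0
\end{equation}
with class $(\eta_1,\ldots,\eta_n)$ is an $\alpha$-bundle.
\end{corollary}

\begin{proof}
Since $\rk\TTT>0$, a surjection $\TTT\to\CC_x$ exists for every $x$. By Lemma~\ref{lemma:dual} the sum of all the subsheaves $\Image\partial_\eta$ is $\Delta(\WWW)$. As this sheaf has length $\delta(\WWW)$, at most $\delta(\WWW)$ of them suffice. The second assertion is a particular case of Lemma~\ref{lemma:first}.
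\end{proof}

\section{Monads}
\label{section:monads}

We now combine the two extensions. As before, $\TTT$ is an $\alpha$-bundle of positive rank.

\begin{lemma}
\label{lemma:enlarge}
Let $\FFF$ be a reflexive $\alpha$-sheaf. Then there are an integer $m\ge 0$ and an exact sequence
$$
0\longrightarrow\FFF\longrightarrow\WWW\stackrel{c}\longrightarrow\PPP
$$
with the following properties:
\begin{itemize}
\item $\WWW$ is a $\TTT$-maximal reflexive $\alpha$-sheaf with $\Sing\WWW\subset\Sing\FFF$ and $\delta(\WWW)=\delta(\FFF)-m$;
\item $\PPP$ is an $\alpha$-bundle which is an iterated extension of $m$ copies of $\TTT$;
\item $c$ is surjective outside $\Sing\FFF$.
\end{itemize}
In particular, $\FFF$ is a subbundle of $\WWW$ outside $\Sing\FFF$.
\end{lemma}

\begin{proof}
The sequence with $m=0$, $\WWW=\FFF$ and $\PPP=0$ has all the listed properties, except possibly for $\TTT$-maximality. Suppose that we have such a sequence for some $m$, and that $\WWW$ is not $\TTT$-maximal. We will construct one for $m+1$. Since $m\le\delta(\FFF)$, this process terminates, and the lemma follows.

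Lemma~\ref{lemma:second} provides a reflexive $\alpha$-sheaf $\WWW'\supset\WWW$ with $\Sing\WWW'\subset\Sing\WWW$ and $\delta(\WWW')=\delta(\WWW)-1$. The quotient $\TTT'=\WWW'/\WWW$ is the kernel of a surjection $\TTT\to\CC_x$, where $x\in\Sing\FFF$. Push out the extension
$$
0\longrightarrow\WWW/\FFF\longrightarrow\WWW'/\FFF\longrightarrow\TTT'\longrightarrow 0
$$
along the embedding $\WWW/\FFF\subset\PPP$. This gives an extension $\PPP^\circ$ of $\TTT'$ by $\PPP$ which contains $\WWW'/\FFF$ and coincides with it outside $\Sing\FFF$.

Since $\PPP$ is locally free and $\dim X=3$, we have $\Ext^2(\CC_x,\PPP)=0$. Therefore the restriction map $\Ext^1(\TTT,\PPP)\to\Ext^1(\TTT',\PPP)$ is surjective. In other words, $\PPP^\circ$ is the preimage of $\TTT'$ in some extension $\PPP'$ of $\TTT$ by $\PPP$. The composition
$$
\WWW'\longrightarrow\WWW'/\FFF\subset\PPP^\circ\subset\PPP'
$$
has kernel $\FFF$ and is surjective outside $\Sing\FFF$, as required.
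\end{proof}

\begin{proposition}
\label{proposition:monad}
Let $\FFF$ be a reflexive $\alpha$-sheaf on a compact complex threefold $X$, and let $\TTT$ be an $\alpha$-bundle of positive rank. Then there is a complex of $\alpha$-bundles
\begin{equation}
\label{eq:monad}
\AAA\stackrel{a}\longrightarrow\EEE\stackrel{b}\longrightarrow\PPP
\end{equation}
with the following properties.
\begin{enumerate}
\item The homomorphism $a$ is injective, and $\Ker b/\Image a\cong\FFF$.
\item Outside $\Sing\FFF$ the complex is a monad, that is, $a$ is an embedding of a subbundle and $b$ is surjective.
\item One has $\AAA=(\TTT\otimes\KKK_X)^{\oplus n}$, and $\PPP$ is an iterated extension of $m$ copies of $\TTT$, where $m+n\le\delta(\FFF)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\WWW$, $\PPP$, $c$ and $m$ from Lemma~\ref{lemma:enlarge}. Corollary~\ref{corollary:maximal} gives an extension~\eqref{eq:E} with locally free $\EEE$ and $n\le\delta(\FFF)-m$. Let $a$ be its first arrow, and let $b$ be the composition of its second arrow with $c$. Then
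$$
\Ker b/\Image a\cong\Ker c=\FFF.
$$
Outside $\Sing\FFF$ the sheaf $\Coker a=\WWW$ is locally free and $c$ is surjective. This gives~(2).
\end{proof}

As a first application, we determine which finite sets are singular sets of reflexive sheaves. This will be needed in Section~\ref{section:embeddings}.

\begin{corollary}
\label{corollary:section}
Let $\alpha\in\Br(X)$, and let $Z\subset X$ be a finite set. The following conditions are equivalent:
\begin{enumerate}
\item $Z=\Sing\FFF$ for some reflexive $\alpha$-sheaf $\FFF$;
\item $Z$ is the zero set of a section of an \textup(untwisted\textup) holomorphic vector bundle on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:Azumaya} there is an $\alpha$-bundle $\TTT$ of positive rank.

Assume (1), and take the complex~\eqref{eq:monad} for $\FFF$. Put $p=\rk\AAA$ and $q=\rk\PPP$. The twists cancel in each of the two factors of
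$$
\VVV=\sHom(\Lambda^p\AAA,\Lambda^p\EEE)\otimes\sHom(\Lambda^q\EEE,\Lambda^q\PPP),
$$
so that $\VVV$ is an ordinary vector bundle. Its section $s=\Lambda^p a\otimes\Lambda^q b$ is non-zero at a point $x$ if and only if $a$ is injective and $b$ is surjective on the fibers at $x$. This is the case for $x\notin Z$ by Proposition~\ref{proposition:monad}(2). Conversely, if $s(x)\neq 0$, then $\Ker b/\Image a$ is locally free at $x$, so that $x\notin Z$.

Assume (2), and let $s\colon\OOO_X\to\VVV$ be the section. The sheaf $\Coker s$ has projective dimension at most $1$ everywhere, and it fails to be locally free exactly at the points of $Z$. It is reflexive by Lemma~\ref{lemma:reflexive}(1), and we can take $\FFF=\TTT\otimes\Coker s$.
\end{proof}

\section{The index}
\label{section:index}

The equality of the two indices follows by counting ranks in the complex~\eqref{eq:monad}.

\begin{proof}[Proof of Theorem~\ref{theorem:index}]
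By Lemma~\ref{lemma:Azumaya} there is an $\alpha$-bundle $\TTT$ of positive rank, and $\indc(\alpha)$ divides $\ind(\alpha)$. So we have to show that $\ind(\alpha)$ divides the rank of an arbitrary $\alpha$-sheaf $\FFF$. Passing to $\FFF^{\vee\vee}$ does not change the rank, and we may suppose that $\FFF$ is reflexive. For the complex given by Proposition~\ref{proposition:monad} we have
$$
\rk\FFF=\rk\EEE-(m+n)\rk\TTT.
$$
Both $\rk\EEE$ and $\rk\TTT$ are divisible by $\ind(\alpha)$, and hence so is $\rk\FFF$.
\end{proof}

Unlike local freeness, coherence is preserved by proper direct images. Thus Theorem~\ref{theorem:index} controls the index under maps that are not flat. For finite covers, see \cite[\S2]{Hotchkiss}.

\begin{corollary}
\label{corollary:generically-finite}
Let $f\colon Y\to X$ be a surjective holomorphic map of compact complex threefolds, and let $d$ be its degree. Then for every $\alpha\in\Br(X)$ one has
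$$
\ind(f^*\alpha)\ \mid\ \ind(\alpha)\ \mid\ d\cdot\ind(f^*\alpha).
$$
In particular, if $f$ is a modification, then $\ind(f^*\alpha)=\ind(\alpha)$.
\end{corollary}

\begin{proof}
The pull-back of an $\alpha$-bundle is an $f^*\alpha$-bundle of the same rank, which gives the first divisibility. Let $\EEE$ be an $f^*\alpha$-bundle on $Y$. By Grauert's direct image theorem, $f_*\EEE$ is a coherent $\alpha$-twisted sheaf. Its rank is $d\cdot\rk\EEE$, and by Theorem~\ref{theorem:index} this number is divisible by $\ind(\alpha)$.
\end{proof}

\section{Embeddings into vector bundles}
\label{section:embeddings}

Proposition~\ref{proposition:monad} exhibits a reflexive sheaf $\FFF$ as a subquotient of a bundle. To make it a subsheaf, we need the extension~\eqref{eq:E} to split over $\FFF\subset\WWW$. This is achieved by an extremal choice of $\WWW$.

\begin{proposition}
\label{proposition:embedding}
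Let $\alpha\in\Br(X)$, and let $\FFF$ be a reflexive $\alpha$-sheaf. Then there are an $\alpha$-bundle $\EEE$ and an injective homomorphism $\FFF\to\EEE$ which is an embedding of a subbundle outside $\Sing\FFF$.
\end{proposition}

\begin{proof}
Put $Z=\Sing\FFF$. Choose an $\alpha$-bundle $\TTT$ of positive rank, and put $\GGG=\TTT\otimes\KKK_X$. Call a homomorphism of reflexive $\alpha$-sheaves \emph{admissible} if both sheaves are locally free outside $Z$, and it is an embedding of a subbundle there. The identity map of $\FFF$ is admissible, and so is any composition of admissible homomorphisms. For an admissible homomorphism $j\colon\FFF\to\WWW$ put
$$
D(j)=\Image\bigl(j^*\colon\Ext^1(\WWW,\GGG)\to\Ext^1(\FFF,\GGG)\bigr).
$$
The space $\Ext^1(\FFF,\GGG)$ is finite-dimensional, so we can choose $j$ with the least possible $\dim D(j)$. For every admissible $i\colon\WWW\to\WWW'$ we have $D(i\circ j)\subset D(j)$, and hence
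\begin{equation}
\label{eq:stable}
D(i\circ j)=D(j).
\end{equation}
By Lemma~\ref{lemma:enlarge} there is an admissible homomorphism from $\WWW$ to a $\TTT$-maximal sheaf. Composing $j$ with it does not change $D(j)$. Thus we may suppose in addition that $\WWW$ is $\TTT$-maximal.

Next, we construct an admissible homomorphism $i\colon\WWW\to\WWW'$ with $\Delta(i)=0$. By Corollary~\ref{corollary:section} there is a section $s$ of a vector bundle $\VVV$ whose zero set is $Z$. Choose $N\ge 1$ such that $\mm_x^N\Delta(\WWW)_x=0$ for all $x\in Z$, and put
$$
\WWW'=\WWW\otimes\VVV^{\otimes N},\qquad i=\id\otimes s^{\otimes N}.
$$
The homomorphism $i$ is admissible, because $s$ has no zeros outside $Z$. Near a point $x\in Z$ it has the form
$$
\WWW\longrightarrow\WWW^{\oplus r},\qquad w\mapsto(g_1w,\ldots,g_rw),
$$
where $g_1,\ldots,g_r\in\mm_x^N$. So on the stalks at $x$ the map $\Delta(i)$ sends $(u_1,\ldots,u_r)$ to $\sum g_ku_k=0$. As $\Delta(\WWW)$ is supported in $Z$, we conclude that $\Delta(i)=0$.

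By Corollary~\ref{corollary:maximal} there are classes $\eta_1,\ldots,\eta_n\in\Ext^1(\WWW,\GGG)$ satisfying~\eqref{eq:generate}. By~\eqref{eq:stable}, for each $k$ we can find $\eta_k'\in\Ext^1(\WWW',\GGG)$ with $j^*\eta_k=j^*i^*\eta_k'$. Put
$$
\zeta_k=\eta_k-i^*\eta_k'.
$$
Then $j^*\zeta_k=0$. At the same time~\eqref{eq:functorial} gives
$$
\partial_{\zeta_k}=\partial_{\eta_k}-\Delta(i)\circ\partial_{\eta_k'}=\partial_{\eta_k}.
$$
Thus the classes $\zeta_1,\ldots,\zeta_n$ also satisfy~\eqref{eq:generate}. By Corollary~\ref{corollary:maximal} they define an extension
$$
0\longrightarrow\GGG^{\oplus n}\longrightarrow\EEE\longrightarrow\WWW\longrightarrow 0
$$
whose middle term is an $\alpha$-bundle. The pull-back of this extension along $j$ splits, and so $j$ lifts to a homomorphism $\FFF\to\EEE$. The lift is injective on the fibers outside $Z$, since $j$ is. Its kernel is therefore supported in $Z$, and vanishes because $\FFF$ is torsion-free.
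\end{proof}

We can now deduce our second main result.

\begin{proof}[Proof of Theorem~\ref{theorem:embedding}]
Let $\alpha\in\Br(X)$; ordinary sheaves correspond to the trivial class. A torsion-free $\alpha$-sheaf embeds into its double dual, and the latter embeds into an $\alpha$-bundle by Proposition~\ref{proposition:embedding}. This proves~(1).

Let $\FFF$ be a reflexive $\alpha$-sheaf. Then $\FFF^\vee$ is a reflexive $\alpha^{-1}$-sheaf with $\Sing\FFF^\vee=\Sing\FFF$. Proposition~\ref{proposition:embedding} gives a homomorphism from $\FFF^\vee$ to an $\alpha^{-1}$-bundle $\EEE_0$ which is an embedding of a subbundle outside $\Sing\FFF$. Its dual
$$
\EEE_0^\vee\longrightarrow\FFF^{\vee\vee}=\FFF
$$
is surjective outside $\Sing\FFF$. This proves~(2).
\end{proof}

\end{document}
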